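\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Stable solutions to $(-\Delta)^m u=e^u$]{A short proof of the existence of stable solutions to $(-\Delta)^m u=e^u$ in $\R^N$ with $N>2m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J91, 35B08, 35B35}
\keywords{polyharmonic equation, entire stable solution, Picard iteration}

\begin{abstract}
Huang and Ye proved that for $m\geq 2$ and $N>2m$, a radial solution of $(-\Delta)^m u=e^u$ is entire and stable once $\Delta^{m-1}u(0)$ is sufficiently negative, the other initial values being fixed. We derive this theorem from Picard iteration and the Sobolev inequality. The argument does not depend on the parity of $m$ and uses no earlier result on the equation.
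\end{abstract}

\maketitle

\section{Introduction}

This note deals with stable solutions of
\begin{equation}\label{eq}
(-\Delta)^m u=e^u\quad\text{in }\R^N,
\end{equation}
where $m\geq 2$ and $N>2m$.

\begin{defn}
{\it A solution $u$ of \eqref{eq} is called stable if
$$
\int_{\R^N}e^u\phi^2\,dx\leq E(\phi):=\int_{\R^N}\phi\,(-\Delta)^m\phi\,dx
\quad\text{for all }\phi\in C_0^\infty(\R^N).
$$
Here $E(\phi)$ equals $\|\Delta^{\frac m2}\phi\|_2^2$ for even $m$ and $\|\nabla\Delta^{\frac{m-1}2}\phi\|_2^2$ for odd $m$, where $\|\cdot\|_p$ is the norm of $L^p(\R^N)$.}
\end{defn}

A smooth radial solution $u=u(r)$, $r=|x|$, is determined by $m$ real numbers $a_0,\dots,a_{m-1}$ through the problem
\begin{equation}\label{ivp}
\begin{cases}
(-\Delta)^m u=e^u,\\
\Delta^k u(0)=a_k,\quad(\Delta^k u)'(0)=0,&0\leq k\leq m-1.
\end{cases}
\end{equation}
The last conditions amount to $u^{(2k+1)}(0)=0$ for $0\leq k\leq m-1$.

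\medskip
In the second order case, stable solutions require $N\geq 10$, by a theorem of Farina \cite{F}. For $m=2$, every entire radial solution is stable when $N\geq 13$, see \cite{BFFG}. When $5\leq N\leq 12$, Dupaigne, Ghergu, Goubet and Warnault \cite{DGGW} showed that the stable ones with $a_0=0$ correspond to a half-line of values of $a_1$. They also built non radial stable solutions for all $N\geq 5$.

\medskip
General $m$ was considered by Farina and Ferrero \cite{FF}. Their results include the following.
\begin{itemize}
\item Stable solutions can exist only if $N>2m$.
\item For odd $m$, all solutions of \eqref{ivp} are entire.
\item For even $m$, $N\geq 3$ and $a_0=0$, the data giving entire solutions form a region $a_{m-1}\leq\Phi(a_1,\dots,a_{m-2})$. At infinity, $u\sim-cr^{2m-2}$ with $c>0$ if the inequality is strict, whereas $u=o(r^{2m-2})$ on the {\it borderline} $a_{m-1}=\Phi(a_1,\dots,a_{m-2})$.
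\end{itemize}
They asked whether stable radial solutions exist for $m\geq 3$. The answer is the main theorem of Huang and Ye \cite[Theorem 1.1]{HY}.

\begin{thm}\label{main}
Assume $m\geq 2$, $N>2m$, and fix $a_0,\dots,a_{m-2}\in\R$. Then there is $\beta\in\R$ such that, whenever $a_{m-1}\leq\beta$, the solution of \eqref{ivp} is entire and stable.
\end{thm}

The proof in \cite{HY} bounds $u$ from above and then applies the higher order Hardy--Rellich inequalities. For odd $m$, the bound is the polyharmonic polynomial $\Psi$ with the same initial data as $u$. For even $m$, the solution lies above $\Psi$ and may blow up. As in \cite{DGGW} for $m=2$, the bound is then built from the borderline solution. This uses the existence and the asymptotic behavior of that solution \cite[Theorems 2.2 and 2.5]{FF}, together with a nonlinear comparison principle.

We show that one polynomial serves for all $m$: the polynomial $Q$ obtained from $\Psi$ by changing $a_{m-1}$ into $a_{m-1}+1$. When $a_{m-1}$ is very negative, a source term bounded by $e^Q$ cannot move $\Delta^{m-1}u$ by more than $1$, whatever its sign. Hence the Picard iterates never exceed $Q$, and this gives global existence and stability at once. The results of \cite{FF}, the comparison principle and the Hardy--Rellich inequalities are not needed. The complete proof is in Section 2. Section 3 is a supplement, with brief proofs of the other theorems of \cite{HY}.

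\medskip
The idea of deducing stability from a polynomial upper bound is taken from \cite{DGGW,HY}, and our tools are classical. Fixed points of iterated radial integral operators were used to construct entire solutions of higher order equations by Kusano, Naito and Swanson \cite{KNS}, among others. For $m=2$, the bound \eqref{Tbound} below appears in the local existence argument of \cite{GHYZ}, where global existence is then obtained from explicit supersolutions.

\medskip
Our test for stability comes from the Sobolev inequality: for $N>2m$, there is $S=S(m,N)>0$ such that
$$
S\|\phi\|_{\frac{2N}{N-2m}}^2\leq\|D^m\phi\|_2^2=E(\phi)\quad\text{for all }\phi\in C_0^\infty(\R^N).
$$
This is the first order inequality \cite[\S 5.6.1]{E} applied $m$ times, followed by integration by parts. The value of $S$ plays no role. H\"older's inequality gives $\int e^u\phi^2\,dx\leq\|e^u\|_{\frac N{2m}}\|\phi\|^2_{\frac{2N}{N-2m}}$, and we obtain the standard criterion
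\begin{equation}\label{crit}
\|e^u\|_{\frac N{2m}}\leq S\quad\Longrightarrow\quad u\text{ is stable}.
\end{equation}

\section{The main existence result}

For $f\in C([0,\infty))$, the radial solution of $\Delta w=f$ with $w(0)=w'(0)=0$ is
$$
Tf(r)=\int_0^r t^{1-N}\int_0^t s^{N-1}f(s)\,ds\,dt .
$$
The operator $T$ is linear and order preserving, and
$$
T^k1=\frac{r^{2k}}{c_k},\qquad c_k=\prod_{i=1}^k2i(N+2i-2)\geq k!.
$$
Since $\int_s^\infty t^{1-N}dt\leq s^{2-N}$ for $N\geq 3$, exchanging the two integrals gives
\begin{equation}\label{Tbound}
Tf\leq\int_0^\infty sf(s)\,ds\quad\text{if }f\geq 0.
\end{equation}
Inverting $\Delta$ successively $m$ times, we see that \eqref{ivp} is equivalent to
\begin{equation}\label{int}
u=F(u):=\Psi+(-1)^mT^m(e^u),\quad\text{where }\ \Psi=\sum_{k=0}^{m-1}a_kT^k1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Set
$$
Q=\Psi+T^{m-1}1=\sum_{k=0}^{m-2}\frac{a_k}{c_k}r^{2k}+\frac{a_{m-1}+1}{c_{m-1}}r^{2m-2}.
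$$
For $a_{m-1}\leq-2$, this is a nonconstant polynomial with negative leading coefficient. At each $r>0$, it decreases to $-\infty$ as $a_{m-1}\to-\infty$. By dominated convergence, there is $\beta\leq-2$ such that for all $a_{m-1}\leq\beta$,
\begin{equation}\label{small}
\int_0^\infty se^{Q(s)}\,ds\leq 1\qquad\text{and}\qquad\|e^Q\|_{\frac N{2m}}\leq S.
\end{equation}
Fix such an $a_{m-1}$. Then $T(e^Q)\leq 1$ by \eqref{Tbound}, so every continuous $v\leq Q$ satisfies
$$
F(v)\leq\Psi+T^{m-1}\big(T(e^Q)\big)\leq\Psi+T^{m-1}1=Q.
$$
Thus the Picard iterates $u_0=\Psi$, $u_{n+1}=F(u_n)$ all lie below $Q$.

They converge for the usual reason. On $(-\infty,\max Q]$, the exponential and its derivative are bounded by $M=e^{\max Q}$, so by induction
\begin{equation}\label{picard}
|u_n-u_{n-1}|\leq M^nT^{mn}1\leq\frac{(Mr^{2m})^n}{n!},\qquad n\geq 1.
\end{equation}
Hence $u_n$ tends locally uniformly on $[0,\infty)$ to a solution $u\leq Q$ of \eqref{int}. This solution is entire, and it is stable by \eqref{small} and \eqref{crit}.
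\end{proof}

\begin{rem}
The uniqueness implicit in the statement follows from the same estimate. If $u$ and $\tilde u$ solve \eqref{int} on $[0,R]$, and $L$ bounds $e^u$ and $e^{\tilde u}$ there, then $|u-\tilde u|\leq L^nT^{mn}|u-\tilde u|\to 0$ on $[0,R]$.
\end{rem}

\begin{rem}
The proof also shows how $\beta$ depends on the data: for some $K=K(m,N)$, one can take
$$
\beta=-K\mu^{m-1},\qquad
\mu=\max\Big(\{e^{a_0/m}\}\cup\{(a_k^+)^{1/k}:1\leq k\leq m-2\}\Big).
$$
Indeed, let $-K$ be the number $\beta$ found above for the data $(0,1,\dots,1)$. Suppose $a_{m-1}\leq-K\mu^{m-1}$. As $Q$ is nondecreasing in each initial value, \eqref{small} holds for the data $a_0-m\ln\mu$ and $\mu^{-k}a_k$, $1\leq k\leq m-1$. It remains to apply, with $\lambda=\sqrt\mu$, the scaling
\begin{equation}\label{scale}
u\mapsto u(\lambda x)+2m\ln\lambda,
\end{equation}
which preserves both \eqref{eq} and stability.
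\end{rem}

\section{Further stable solutions}

We now recover the remaining results of \cite{HY}. The ideas in this section are those of \cite{DGGW,HY}, shortened by the use of integral equations. The first statement is \cite[Theorem 3.2]{HY}.

\begin{thm}\label{poly}
Assume $m\geq 2$ and $N>2m$. Let $P$ be a polynomial of degree at most $2m-2$ with $P(x)/\ln|x|\to\infty$ as $|x|\to\infty$. For every sufficiently large $C$, equation \eqref{eq} has a stable solution $u$ such that
$$
0\leq u+P+C\leq Z:=(1+|x|^2)^{m-\frac N2}.
$$
If $P$ is radial, so is $u$.
\end{thm}

\begin{proof}
For $1\leq j\leq m$, let $G_j=\kappa_j|x|^{2j-N}$, $\kappa_j>0$, be the fundamental solution of $(-\Delta)^j$. The function $e^{-P}$ decays faster than any power. So $G_m*e^{-P}$ is bounded, and splitting the integral at $|x-y|=|x|/2$ shows that it is $O(|x|^{2m-N})$ at infinity. Thus $G_m*e^{-P}\leq AZ$ for some $A>0$.

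Let $C\geq 1+\ln A$. As $Z\leq 1$, the order preserving map $z\mapsto G_m*e^{z-P-C}$ sends $\{0\leq z\leq Z\}$ into itself. Its iterates starting from $0$ increase to a fixed point $z$, which is radial if $P$ is. Since $\Delta^mP=0$, the function $u=z-P-C$ is a locally bounded distributional solution of \eqref{eq}, hence smooth by elliptic regularity. By \eqref{crit}, it is stable as soon as $e^{1-C}\|e^{-P}\|_{\frac N{2m}}\leq S$.
\end{proof}

The next corollary contains Theorem 3.1 and Corollary 3.4 of \cite{HY}. The choice $P=|x|^2$ appears in Remark 3.5 of that paper.

\begin{cor}
For $m\geq 3$ and $N>2m$, equation \eqref{eq} has
\begin{itemize}
\item[(i)] non radial stable solutions;
\item[(ii)] radial stable solutions with $(-1)^ka_k>0$ for all $0\leq k\leq m-1$;
\item[(iii)] radial stable solutions on the borderline, if $m$ is even.
\end{itemize}
\end{cor}

\begin{proof}
For (i), take $P=|x|^2+x_1^2$ in Theorem \ref{poly}. Next take $P=|x|^2$. Then
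$$
(-\Delta)^ku\geq G_{m-k}*e^u>0\quad\text{for }1\leq k\leq m-1,
$$
and $u=O(r^2)=o(r^{2m-2})$ at infinity. Both properties survive the scaling \eqref{scale}, which lets us give $a_0$ any value. Choosing $a_0>0$ proves (ii). Choosing $a_0=0$ proves (iii), by the asymptotics of \cite{FF} recalled in the introduction.
\end{proof}

We end with \cite[Theorem 1.2]{HY}, which concerns large dimensions.

\begin{thm}
For each odd $m\geq 3$ there is $N_0(m)$ such that, if $N\geq N_0(m)$ and $a_1,\dots,a_{m-1}\leq 0$, the solution of \eqref{ivp} is entire and stable.
\end{thm}

\begin{proof}
Now $F(v)\leq\Psi\leq a_0$ for every $v$, so \eqref{picard} holds with $M=e^{a_0}$ and $u$ is entire. By \eqref{int}, $-u'\geq(T^me^u)'\geq 0$. Hence $e^u\geq e^{u(r)}$ on $[0,r]$, and
$$
-u'(r)\geq r^{1-N}\int_0^rs^{N-1}T^{m-1}(e^u)(s)\,ds\geq e^{u(r)}(T^m1)'(r).
$$
Dividing by $e^u$ and integrating, we get $e^{-u}\geq T^m1$, that is, $e^u\leq c_mr^{-2m}$. For odd $m$ and $N>2m$, the Hardy--Rellich inequality \cite[Theorem 3.3]{M} states that
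$$
E(\phi)\geq\frac{(N-2)^2}{4^m}\prod_{i=1}^{\frac{m-1}2}\big((N-2)^2-16i^2\big)^2\int_{\R^N}\frac{\phi^2}{|x|^{2m}}\,dx
$$
for all $\phi\in C_0^\infty(\R^N)$. Its constant grows like $N^{2m}$, while $c_m=O(N^m)$. So $u$ is stable for $N$ large.
\end{proof}

\end{document}
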